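\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title[Matchings with polynomially many directions]{Matchings in hypercubes with polynomially many directions extend to Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypercube~$Q_d$ is the graph on all bitstrings of length~$d$ in which two strings are adjacent if they differ in one bit. The index of this bit is the direction of the edge.
According to the Ruskey-Savage conjecture, each matching of~$Q_d$ is contained in a Hamilton cycle.
This was known for all matchings that use at most five directions.
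We prove it for all matchings that use at most $d^c$ directions, where $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

A cyclic Gray code lists all bitstrings of a given length so that cyclically consecutive strings differ in one bit.
It is a Hamilton cycle in the \emph{hypercube}~$Q_d$, the graph on~$\{0,1\}^d$ whose edges join strings that differ in one bit.
The index of that bit is the \emph{direction} of the edge.
A set of edges \emph{extends} to a Hamilton cycle if some Hamilton cycle contains it.
The best known problem on prescribing part of a Gray code was posed by Ruskey and Savage in~1993.

\begin{conjecture}[\cite{RS}]
\label{conj:RS}
For $d\ge 2$, every matching of~$Q_d$ extends to a Hamilton cycle.
\end{conjecture}

Fink proved this for perfect matchings, in a form that also allows non-adjacent vertices to be paired.

\begin{theorem}[\cite{F07}]
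\label{thm:fink}
Let $d\ge 2$, and let $P$ be a partition of the vertices of~$Q_d$ into pairs.
Then $Q_d$ has a perfect matching~$N$ such that $P\cup N$ is a single cycle through all vertices.
\end{theorem}

Work on other matchings has followed three lines.
The first weakens the conclusion: every matching lies in a union of disjoint cycles that covers all vertices~\cite{F19}, and Fink and M\"utze~\cite{FM} showed that it lies on one cycle that covers at least two thirds of them.
The second restricts the size of the matching.
Here Dvo\v{r}\'ak and Fink~\cite{DF} reached $d^2/16+d/4$ edges, and L\"u and Wu~\cite{LW} recently reached $d^2/12+2d/15$ edges.

The third line restricts the number of directions.
Such matchings may have exponentially many edges, and they need not be contained in a perfect matching.
Wang and Wang~\cite{WW} treated five directions under a size condition, which Fink and Hotmar then removed.

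\begin{theorem}[\cite{FH}]
\label{thm:FH}
For $d\ge 2$, every matching of~$Q_d$ that uses at most five directions extends to a Hamilton cycle.
\end{theorem}

Their argument works for $h$ directions provided that a strengthening of Conjecture~\ref{conj:RS} holds in~$Q_h$, and they checked this by computer for $h\le 5$.
On that route, each further direction requires the conjecture in one further dimension.

\subsection{Our results}

We replace five by a power of~$d$.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that for all $d\ge 2$, every matching of~$Q_d$ that uses at most $d^c$ directions extends to a Hamilton cycle.
\end{theorem}

In other words, if $d\ge h^{1/c}$ and we place an arbitrary matching in each of the $2^{d-h}$ parallel copies of~$Q_h$ in~$Q_d$, then one Hamilton cycle contains them all.
The proof needs no computer, and it does not assume the conjecture in~$Q_h$.
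Our constant~$c$ is small, and we have not tried to optimize it.
Conjecture~\ref{conj:RS} itself remains open.

To prove Theorem~\ref{thm:main}, we first establish a result on pairs of matchings.
A \emph{linear forest} of a graph is a spanning subgraph whose components are paths, where isolated vertices count as paths.
A matching is \emph{maximal} if no edge can be added to it.

\begin{theorem}
\label{thm:forests}
Let $h$ be sufficiently large, and let $A$ and~$B$ be maximal matchings of~$Q_h$.
There are random linear forests $F\supseteq A$ and $F'\supseteq B$ of~$Q_h$ such that $\EE\deg_F(v)=\EE\deg_{F'}(v)$ for every vertex~$v$, and
\[
\PP(F=A)\ge h^{-7},\qquad \PP(F'=B)\ge h^{-7}.
\]
\end{theorem}

Equal degrees alone are easy to obtain by overlaying~$A$ and~$B$.
The point is that the degrees can be kept equal in expectation although, with polynomial probability, no edge at all is added.

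\subsection{Proof ideas and earlier techniques}

Theorem~\ref{thm:forests} lets us cover each copy of~$Q_h$ by random paths whose ends can be matched fractionally along the unused directions.
In the copies that receive no extra edges we set aside some subcubes, called hubs.
We give the other paths random labels and join them in the order of their labels, so that every resulting path ends in hubs.
Theorem~\ref{thm:fink}, applied in each hub, then closes a single cycle.

The last step is due to Gregor~\cite{G}.
Adding edges to balance the parities in subcubes is also the strategy of~\cite{DF,LW}.
Setting aside a flexible structure is the idea behind the absorption method~\cite{RRS}, and random layers are a familiar way to avoid cycles in work on linear arboricity, see~\cite{FFJ}.
Lemma~\ref{lem:correct} below is the standard truncated Neumann series for a linear system on a graph.

\subsection{Outline of this paper}

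Section~\ref{sec:prelim} contains notation and auxiliary lemmas.
We prove Theorem~\ref{thm:forests} in Section~\ref{sec:forests} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and definitions}

A bitstring is \emph{even} or \emph{odd} according to its number of~1s.
We identify spanning subgraphs with their edge sets.
A vertex of degree~$j$ in a linear forest has $2-j$ \emph{slots}, so every path has exactly two slots.
To \emph{join} two slots at adjacent vertices means to add the edge between these vertices, which uses up both slots.

We need the following case of the edge-isoperimetric inequality~\cite{H}:
\begin{equation}
\label{eq:iso}
\text{if $X$ contains at most half of the vertices of a hypercube, then at least $|X|$ edges leave~$X$.}
\end{equation}

\subsection{A cycle through several subcubes}

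The first lemma is essentially Gregor's theorem~\cite{G}. We include its short proof.

\begin{lemma}
\label{lem:subcubes}
Consider a nonempty family of disjoint subcubes of dimension at least~2, and a partition~$P$ of all their vertices into pairs.
Call two of the subcubes adjacent if some pair meets both, and suppose that this defines a connected graph.
Then the subcubes have perfect matchings that together with~$P$ form a single cycle.
\end{lemma}

\begin{proof}
For one subcube this is Theorem~\ref{thm:fink}.
Otherwise choose a subcube~$Q$ whose removal leaves the graph connected.
A positive even number of vertices of~$Q$ have their partner outside~$Q$.
Pair these vertices among themselves, apply Theorem~\ref{thm:fink} in~$Q$, and replace the auxiliary pairs by the original ones.
We obtain paths that cover~$Q$ and have their ends outside~$Q$.
Replace each such path by the pair of its ends, and apply induction.
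\end{proof}

\subsection{Probabilistic tools}

Let $Y$ be a function of independent random variables such that changing the $i$th variable changes~$Y$ by at most~$\delta_i$.
McDiarmid's inequality~\cite{M} states that
\begin{equation}
\label{eq:mcd}
\PP\Big(|Y-\EE Y|>s\big(\textstyle\sum_i\delta_i^2\big)^{1/2}\Big)\le 2e^{-2s^2}\qquad\text{for all } s>0.
\end{equation}

We use the Lov\'asz local lemma~\cite{EL} in the following form.

\begin{lemma}
\label{lem:lll}
Consider finitely many bad events of probability at most~$p$ and one more event~$\cE$, all determined by independent random variables.
Suppose that each of these events shares variables with at most $\Delta$ bad events, where $\Delta\ge 1$.
If $4p\Delta\le 1$ and $\PP(\cE)>2p\Delta$, then some outcome in~$\cE$ avoids all bad events.
\end{lemma}

\begin{proof}
Apply \cite[Thm.~1.1]{HSS} with weight~$2p$ on each bad event.
It says that with positive probability no bad event occurs, and that conditioned on this, the complement of~$\cE$ has probability at most $(1-\PP(\cE))(1-2p)^{-\Delta}$.
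This is less than~1.
\end{proof}

\subsection{Correcting and sampling weights}

A \emph{weighted system} over~$Q_n$ consists of a finite set~$W$ of \emph{points}, each with a \emph{position} in~$Q_n$, and symmetric weights $w(u,v)\ge 0$ that vanish unless $u$ and~$v$ have adjacent positions.
The \emph{load} of~$u$ is $w(u):=\sum_v w(u,v)$.
The system is \emph{$\theta$-spread} if all loads are positive and each point~$u$ has total weight at most $\theta w(u)$ towards each position.

\begin{lemma}
\label{lem:correct}
Consider a $\theta$-spread system, put $P(u,v):=w(u,v)/w(u)$, and let $t\ge 1$ be an integer with $t\theta\le 1$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item For each point~$u$, the distribution $P^t(u,\cdot)$ gives mass at most $(4t\theta)^{t/2}$ to each position.
\item Let $f\colon W\to[-\eta,\eta]$ and $g:=\sum_{j<t}(-P)^jf$.
The weights $w(u,v)(1-g(u)-g(v))$ differ from the old ones by factors in $[1-2t\eta,1+2t\eta]$, and the new load of~$u$ is
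\[
w(u)\big(1-f(u)+((-P)^tf)(u)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A walk of length~$t$ that ends at position~$z$ stays within distance~$t$ of~$z$, and at least $t/2$ of its steps move closer to~$z$.
From within distance~$t$, a step moves closer with probability at most~$t\theta$.
There are at most $2^t$ choices for the set of these steps, which gives~(i).
For~(ii), use $|g|\le t\eta$ and $g+Pg=f-(-P)^tf$.
\end{proof}

The next lemma converts weights whose loads are probabilities into an almost perfect fractional matching of the random points.

\begin{lemma}
\label{lem:sample}
There is a constant~$C$ such that the following holds for all integers $\kappa\ge t\ge C$ and $n\ge\kappa^C$.
Consider a weighted system over~$Q_n$ with at most $\kappa$ points per position, in which each point has total weight between $1/(\kappa n)$ and $\kappa/n$ towards each adjacent position.
Suppose that a random set of points is selected, where $u$ is selected with probability~$w(u)$ and the selections at different positions are independent.

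Then for each position~$z$ there is a bad event of probability at most $e^{-n^{1/3}}$, determined by the selections within distance~$5t$ of~$z$, with the following property.
If no bad event occurs, then there are weights~$y$ on the selected points such that
\[
|y(u)-1|\le n^{-t/10}\qquad\text{and}\qquad
\frac{w(u,v)}{2w(u)w(v)}\le y(u,v)\le\frac{2w(u,v)}{w(u)w(v)}.
\]
\end{lemma}

\begin{proof}
Put $r(u):=1/w(u)$ if $u$ is selected and $r(u):=0$ otherwise, so that $\EE r(u)=1$ and $r(u)\in\{0\}\cup[1,\kappa]$.
Split~$W$ into $W_1$ and~$W_2$ by the parity of the first $\lfloor n/2\rfloor$ bits of the position, and write $w_i(u)$ for the total weight between~$u$ and~$W_i$.
We reveal~$r$ in two rounds, first on~$W_1$ and then on~$W_2$, and update the weights in each round.
At the start of each round the current weights will satisfy
\begin{equation}
\label{eq:round}
1/K\le w_i(u)\le K\quad\text{and}\quad w(u,v)\le K/n,\qquad\text{where } \kappa\le K\le\kappa^{O(1)}.
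\end{equation}
This is clear for the first round, which we now describe.

For $u\in W$ and $v\in W_2$ define
\[
e(u):=\sum_{u'\in W_1}\frac{w(u,u')(r(u')-1)}{w_2(u)},\qquad
f(v):=\sum_{u\in W_1}\frac{w(u,v)\big(r(u)(1-e(u))-1\big)}{w_2(v)}.
\]
Multiply $w(u,u')$ by $r(u)r(u')$ if $u,u'\in W_1$, and multiply $w(u,v)$ by $r(u)(1-e(u))$ if $u\in W_1$ and $v\in W_2$.
The load of $u\in W_1$ becomes $r(u)w(u)$, and the load of $v\in W_2$ becomes $w(v)+w_2(v)f(v)$.
Next apply the update of Lemma~\ref{lem:correct}~(ii) to~$f$ in the system induced on~$W_2$, which is $(K^3/n)$-spread.
The load of $v\in W_2$ becomes $w(v)+w_2(v)((-P)^tf)(v)$.
The round \emph{succeeds} at~$z$ if the points at~$z$ satisfy
\begin{equation}
\label{eq:success}
|e|\le n^{-1/4},\qquad |f|\le n^{-1/4},\qquad |P^tf|\le n^{-t/9},
\end{equation}
where the last two conditions concern~$W_2$ only.

Both $e$ and~$f$ have mean zero, because $r(u)$ and~$e(u)$ depend on different positions.
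Let $U$ be the transition matrix of the simple random walk on~$Q_n$.
By~\eqref{eq:round}, changing the selection at~$z'$ changes the values of $e$ and~$f$ at a point with position~$z$ by at most $K^{O(1)}(U+U^2)(z,z')$.
Now average $e$ or~$f$ over a distribution that gives mass at most~$\alpha$ to each position.
The differences of this average satisfy $\sum\delta_{z'}\le K^{O(1)}$ and $\max\delta_{z'}\le K^{O(1)}\min(\alpha,1/n)$.
We apply~\eqref{eq:mcd} with $s=n^{1/5}$, taking $\alpha=1$ for the first two conditions in~\eqref{eq:success}.
For the third we can take $\alpha=n^{-t/3}$ by Lemma~\ref{lem:correct}~(i).
If $C$ is large, it follows that the round fails at~$z$ with probability at most $6\kappa e^{-2n^{2/5}}$.

Where the round succeeds, each weight has been multiplied by the values of~$r$ at its ends in~$W_1$ and by a factor $1+O(tn^{-1/4})$.
Discard the unselected points of~$W_1$.
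Then \eqref{eq:round} holds again with a larger $K=\kappa^{O(1)}$, where the lower bound on $w_1(u)$ comes from the bound on~$e(u)$.
So we can run the second round with $W_1$ and~$W_2$ exchanged.
Afterwards all loads are within $K^{O(1)}n^{-t/9}\le n^{-t/10}$ of~1, and the weights are as required.

In each round, the formulas and estimates at~$z$ involve only positions within distance~$t+3$ of~$z$.
We may therefore take as the bad event at~$z$ that the first round fails at~$z$, or that it succeeds everywhere within distance~$3t$ of~$z$ and the second round fails at~$z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:forests}}
\label{sec:forests}

\subsection{Reduction to an inequality}

Given a real function~$\varphi$ on the vertices of~$Q_h$, assign to each edge the weight $\varphi(uv):=\varphi(u)+\varphi(v)$.
For an edge set~$F$, we write $\varphi(F)$, $\varphi^+(F)$ and $\varphi^-(F)$ for the sums of $\varphi(e)$, $\max(\varphi(e),0)$ and $\max(-\varphi(e),0)$ over $e\in F$.
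Thus $\varphi(F)=\sum_v\varphi(v)\deg_F(v)$.
Put
\[
D:=\varphi(B)-\varphi(A),\qquad \Gamma:=\max_F\varphi(F)-\min_{F'}\varphi(F'),
\]
where $F$ and~$F'$ range over the linear forests that contain $A$ and~$B$, respectively.

\begin{lemma}
\label{lem:dual}
If $h$ is sufficiently large, then $\Gamma\ge 2h^{-7}D$ for every~$\varphi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Put $\mu:=2h^{-7}$.
By Lemma~\ref{lem:dual}, no hyperplane strictly separates the vector $\mu(\deg_B-\deg_A)$ from the vectors $\deg_F-\deg_{F'}$, so it lies in their convex hull.
Hence there is a random pair $(F,F')$ with $\EE\deg_F-\EE\deg_{F'}=\mu(\deg_B-\deg_A)$.
With probability $\mu/(1+\mu)\ge h^{-7}$ replace this pair by~$(A,B)$.
The expected degrees are then equal.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dual}}

The components of the multigraph $A\cup B$ are paths and cycles, where a common edge forms a cycle of length~2.
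Let $A^\circ$ and~$B^\circ$ be the sets of edges of $A$ and~$B$ that lie on the paths.
Then $F_0:=A\cup B^\circ$ and $F_0':=B\cup A^\circ$ are linear forests with the same degrees.
It follows that $\varphi(F_0)=\varphi(F_0')$, that $D=\varphi(B^\circ)-\varphi(A^\circ)$, and that $\Gamma\ge 0$.
Moreover, all linear forests $F\supseteq A$ and $F'\supseteq B$ satisfy
\begin{equation}
\label{eq:opt}
\varphi(F)\le\varphi(F_0)+\Gamma,\qquad \varphi(F')\ge\varphi(F_0')-\Gamma.
\end{equation}

Suppose that $\Gamma<2h^{-7}D$, so in particular $D>0$.
Deleting the negative edges of~$B^\circ$ from~$F_0$ and the positive edges of~$A^\circ$ from~$F_0'$ gives the first of the inequalities
\begin{equation}
\label{eq:wrong}
\varphi^-(B^\circ)+\varphi^+(A^\circ)\le\Gamma,\qquad
\varphi^+(B^\circ)+\varphi^-(A^\circ)\le 2D.
\end{equation}
The second follows because the two left hand sides differ by~$D$.
We will construct a forest that contradicts~\eqref{eq:opt}.

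\medskip
\textbf{Step 1: A heavier graph with cycles.}
Fix a direction~$i$, let $\sigma$ be the map that flips bit~$i$, and let $A_i$ be the set of edges of~$A$ in direction~$i$.
The simple graph $A\cup\sigma A$ is invariant under~$\sigma$, and as $A$ is maximal, all its degrees are 1 or~2.
Add the edge between $v$ and~$\sigma v$ whenever these vertices have degree~1 and are not yet joined.
In the resulting graph $R_A\supseteq A$, the ends of the edges of~$A_i$ have degree~1 and all other vertices have degree~2.
Define $B_i$ and~$R_B$ in the same way.
Then $\varphi(R_A)-\varphi(R_B)=\varphi(B_i)-\varphi(A_i)$.

These differences sum to~$D$ over all~$i$, so we can choose~$i$ such that the difference is at least~$D/h$.
Then one of $\varphi(R_A)-\varphi(F_0)$ and $\varphi(F_0')-\varphi(R_B)$ is at least $D/(2h)$.
Replacing $(A,B,\varphi)$ by $(B,A,-\varphi)$ preserves $D$ and~$\Gamma$ and exchanges these two quantities.
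So we may assume that $R:=R_A$ satisfies
\begin{equation}
\label{eq:R}
\varphi(R)-\varphi(F_0)\ge D/(2h).
\end{equation}

\medskip
\textbf{Step 2: The variation of~$\varphi$.}
The edges outside~$A$ can be split greedily into $4h$ classes such that no component of~$A$ meets two edges of one class.
Adding any subset of a class to~$A$ gives a linear forest.
By \eqref{eq:opt} and~\eqref{eq:wrong}, the subset therefore has weight at most $\varphi(B^\circ)+\Gamma\le 3D$.
Hence the edges outside~$A$ have total positive weight~$O(hD)$.
Symmetrically, the edges outside~$B$ have total negative weight~$O(hD)$ in absolute value.
Furthermore,
\[
\varphi^+(A\setminus B)+\varphi^-(B\setminus A)=\varphi^+(B\setminus A)+\varphi^-(A\setminus B)-D=O(hD).
\]
Together these bounds give $\sum_{e\notin A\cap B}|\varphi(e)|=O(hD)$.

Let $\psi$ equal $\varphi$ on even vertices and $-\varphi$ on odd vertices, so that $\varphi(uv)=\psi(u)-\psi(v)$ if $u$ is even.
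Let $m$ be a median of~$\psi$, and let $V'$ be the set of vertices not covered by~$A\cap B$.
If $X$ contains at most half of the vertices, then by~\eqref{eq:iso} at least $|X\cap V'|$ edges outside $A\cap B$ leave~$X$, since at most $|X\setminus V'|$ edges of $A\cap B$ do.
Integrating this over the sets $\{\psi>\tau\}$ with $\tau\ge m$ and $\{\psi<\tau\}$ with $\tau\le m$, we obtain
\begin{equation}
\label{eq:var}
\sum_{v\in V'}|\psi(v)-m|\le\sum_{e\notin A\cap B}|\varphi(e)|=O(hD).
\end{equation}

\medskip
\textbf{Step 3: Cutting long paths.}
Put $\ell:=2h^4$.
Orient each path of $A\cup B$ so that its $B$-edges go from even to odd vertices.
Split it into consecutive windows of $2\ell$ edges and a remainder of fewer than $2\ell$ edges.
Along the path, $\psi$ decreases by $\varphi(e)$ on a $B$-edge~$e$ and increases by $\varphi(e)$ on an $A$-edge~$e$.

Consider a window $v_0,\dots,v_{2\ell}$.
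Let $b$ be the least weight of its $B$-edges, and let $\omega$ be the total positive weight of its $A$-edges.
Then $\psi(v_j)-\psi(v_{j+\ell})\ge b\ell/2-\omega$ for $0\le j<\ell$.
Summing over~$j$ gives
\[
b\le\frac{2}{\ell^2}\sum_{j<2\ell}|\psi(v_j)-m|+\frac{2\omega}{\ell}.
\]
Let $F_1$ be obtained from~$F_0$ by deleting a lightest $B$-edge in every window.
Each component of~$F_1$ has $O(h^4)$ vertices.
The vertices of all windows lie in~$V'$, so \eqref{eq:wrong} and~\eqref{eq:var} show that
\begin{equation}
\label{eq:F1}
\varphi(F_1)\ge\varphi(F_0)-O(D/h^7)-\Gamma.
\end{equation}

\medskip
\textbf{Step 4: Flipping short trails.}
Call the edges of $F_1\setminus R$ \emph{old} and those of $R\setminus F_1$ \emph{new}.
The old edges lie in~$B^\circ$, so they form a matching.
At every vertex that has both kinds of edges, pair the old edge with one new edge.
This decomposes the old and new edges into alternating trails.
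The \emph{gain} $g(T)$ of a trail~$T$ is the weight of its new edges minus the weight of its old edges.
Closed trails have gain zero.
So by \eqref{eq:opt} and~\eqref{eq:R}, the open trails have total gain $\varphi(R)-\varphi(F_1)\ge D/(2h)-\Gamma$.

On each open trail mark every $16h$-th old edge, with the offset that minimizes the marked weight.
By~\eqref{eq:wrong}, the marked edges have total weight at most $D/(8h)$.
Cut the trails at the marked edges into \emph{pieces}, keeping each marked edge in both adjacent pieces.
Each piece has $O(h)$ edges, and the pieces have total gain at least $D/(4h)$.

Two pieces \emph{conflict} if they meet a common component of~$F_1$.
A vertex lies on at most four pieces, so each piece conflicts with $O(h^5)$ others.
By greedy coloring, there is a conflict-free family of pieces with positive gains whose total gain is
\begin{equation}
\label{eq:G}
G=\Omega(D/h^6).
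\end{equation}
Let $F_2$ be obtained from~$F_1$ by removing the old edges and adding the new edges of these pieces.
Then $A\subseteq F_2$ and $\varphi(F_2)=\varphi(F_1)+G$.
The degree of a vertex increases only if a piece ends there with an unpaired new edge, and in that case it does not exceed the degree in~$R$.
So $F_2$ has maximum degree at most~2.

\medskip
\textbf{Step 5: Opening the cycles.}
Let $Z$ be a cycle of~$F_2$.
As the chosen pieces do not conflict, $Z$ meets exactly one of them, say~$T$.
Let $k\ge 2$ be the number of edges of $Z\setminus A$.
Every $A$-edge at a vertex of~$Z$ lies on~$Z$, so
\[
\varphi(Z\setminus A)=\sum_{v\in V(Z)}(2-\deg_A(v))\,\varphi(v).
\]
Call a vertex \emph{special} if it is not covered by~$A^\circ$.
A special vertex has degree at most~1 in~$F_1$.
So if it lies on~$Z$, then it is an end of~$T$ at which $T$ has a new edge.
Moreover, $Z$ has equally many even and odd special vertices.
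Hence $Z$ has either no special vertex, or exactly two, $u$ and~$v$, and then $g(T)=\varphi(u)+\varphi(v)$.
This leaves three cases.
\begin{itemize}[leftmargin=6mm]
\item If $Z$ has no special vertex, then $\varphi(Z\setminus A)=\varphi(Z\cap A^\circ)$.
\item If $u$ or~$v$ is covered by~$A$, then $uv\in A\setminus A^\circ$ and $\varphi(Z\setminus A)=\varphi(Z\cap A^\circ)+g(T)$.
\item Otherwise $\varphi(Z\setminus A)=\varphi(Z\cap A^\circ)+2g(T)$. As $A$ is maximal, $u$ and~$v$ are not adjacent, so $k\ge 4$.
\end{itemize}
Thus a lightest edge of $Z\setminus A$ has weight at most $\varphi^+(Z\cap A^\circ)$ in the first case, and at most $\varphi^+(Z\cap A^\circ)+g(T)/2$ in the other two.
For each~$T$, at most one cycle falls under the last two cases.

Delete such a lightest edge from each cycle.
By \eqref{eq:wrong}, \eqref{eq:F1} and~\eqref{eq:G}, the resulting linear forest $F\supseteq A$ satisfies
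\[
\varphi(F)\ge\varphi(F_1)+G/2-\Gamma\ge\varphi(F_0)+\Omega(D/h^6)-O(D/h^7)-2\Gamma.
\]
For large~$h$ this contradicts~\eqref{eq:opt}, because $\Gamma<2h^{-7}D$.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

It suffices to find $c>0$ that works for all large~$d$.
Indeed, we can then decrease~$c$ so that $d^c<2$ for all remaining~$d$, and a matching in a single direction is contained in a perfect matching, to which Theorem~\ref{thm:fink} applies.

So let $c$ be small and $d$ large, and put $h:=\lfloor d^c\rfloor$ and $n:=d-3h$.
The exponents in the bounds $h^{O(1)}$ below do not depend on~$c$, and we choose~$c$ so small that all these bounds are at most~$n^{1/100}$.
Note also that $2^h$ exceeds every fixed power of~$n$.

Write $Q_d=Q_h\times Q_{2h}\times Q_n$ with vertices $(a,q,z)$, so that the given matching~$M$ uses only directions of the first factor.
We call $z$ the \emph{position} of the vertex, and all distances below are distances between positions.
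We need four kinds of subcubes:
\begin{itemize}[leftmargin=6mm]
\item a \emph{cell} is a copy of~$Q_h$, obtained by fixing $q$ and~$z$;
\item a \emph{sheet} is a copy of~$Q_n$, obtained by fixing $a$ and~$q$;
\item a \emph{block} is obtained by fixing~$z$, and we identify it with~$z$;
\item a \emph{slice} is obtained by fixing~$q$.
\end{itemize}
By adding edges, we may assume that $M$ is a maximal matching in each cell.
By Theorem~\ref{thm:fink}, we may assume that $M$ is not perfect.

\subsection{A random linear forest}

Put $\rho:=h^{-7}/3$ and $L:=\lceil 4/\rho\rceil$.
For each~$q$ and each edge $zz'$ of~$Q_n$, apply Theorem~\ref{thm:forests} to the matchings in the cells $(q,z)$ and~$(q,z')$.
For the sheet edge~$e$ between $(a,q,z)$ and $(a,q,z')$, let $x(e)$ be the expected number of slots at~$a$ in either of the two forests, divided by~$n$.
Then $3\rho/n\le x(e)\le 2/n$.

Let the cell $(q,z)$ choose a uniformly random neighbor~$z'$ of~$z$ and take the corresponding random forest.
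The expected number of slots at a vertex is then the sum of~$x(e)$ over the sheet edges at that vertex.
With probability at least~$3\rho$, the cell gets no edges besides those of~$M$.
So, without changing the distribution in any single cell, we can couple the cells of a block as follows.
With probability~$\rho$ each, the block is declared to be of \emph{kind~0}, of \emph{kind~1}, or \emph{plain}, and in these three cases it gets no edges besides those of~$M$.
All random choices in different blocks are independent.

If the block~$z$ is of kind~$i$, then for each $a\in Q_h$ of parity~$i$ we call the subcube $\{a\}\times Q_{2h}\times\{z\}$ a \emph{hub}.
We \emph{reserve} one slot at each vertex of each hub.
No edge of~$M$ joins two hub vertices, so a path with a reserved slot has a second slot that is not reserved.
We call it a \emph{port} of the hub.
Thus each hub has exactly one port in each slice.
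Every vertex has a reserved slot with probability~$\rho$.
It also has a port with probability~$\rho$: this happens in a block of one particular kind, which depends on the parity of~$a$ and on whether $M$ covers the vertex.

Each path without a reserved slot gets a uniformly random \emph{label} $j\in\{1,\dots,L\}$.
One of its two slots, chosen at random, gets the type $(j,\mathrm{low})$, and the other gets the type $(j,\mathrm{high})$.
Ports form one further type, and no vertex has two slots of the same type.
Two slots at adjacent vertices of a sheet are \emph{compatible} if one of them is a port, or if their types are $(j,\mathrm{low})$ and $(j-1,\mathrm{high})$ for some~$j$.

For each sheet we define a weighted system whose points are the pairs of a vertex and a type.
For a sheet edge~$e$ put $x'(e):=x(e)-2\rho/n\in[\rho/n,2/n]$.
Between the two ends of~$e$, in both orders, put weight $x'(e)/(2L)$ on each of the following pairs of types:
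\[
\big((j,\mathrm{low}),(j-1,\mathrm{high})\big)\ \text{ for } 2\le j\le L,\qquad
\big((1,\mathrm{low}),\mathrm{port}\big),\qquad
\big((L,\mathrm{high}),\mathrm{port}\big).
\]
Put weight $\rho/n-x'(e)/L\ge\rho/(2n)$ on the pair of two ports.
A port point then has load~$\rho$.
Any other point has load $\sum x'(e)/(2L)$, summed over the sheet edges at its vertex.
In both cases the load is the probability that the vertex has a slot of this type.
So Lemma~\ref{lem:sample} applies to each sheet, with $t=h$ and $\kappa=h^{O(1)}$.

\subsection{Choosing an outcome}

The \emph{imbalance} of a set of slots is the number of its slots at even vertices minus the number at odd vertices.
Later we will move imbalance between sheets, which we regard as the vertices of $Q_h\times Q_{2h}$.
For adjacent sheets $s$ and~$s'$, a block~$z$ is a \emph{witness} of the arc $s\to s'$ if the vertex $(s,z)$ is even and its edge to $(s',z)$ is not in~$M$.
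An arc is \emph{good} if it has at least $2^n/6$ witnesses.

\begin{lemma}
\label{lem:halves}
There is a direction of~$Q_h$ such that any two sheets that agree in this bit are joined by a directed path of good arcs.
\end{lemma}

\begin{proof}
If $s\to s'$ is not good, then $M$ contains the corresponding edge for more than half of the~$z$ for which $(s,z)$ is even.
As $M$ is a matching, each sheet has at most one outgoing and at most one incoming arc that is not good.
If the good arcs form a strongly connected digraph, then any direction works.

Otherwise, some nonempty proper set~$X$ of sheets is left by no good arc.
The edges leaving~$X$ then form a matching.
If one edge leaves~$X$, then so do all adjacent parallel edges, with the same orientation.
Hence $X$ is one half of $Q_h\times Q_{2h}$, and the direction separating the halves is used by~$M$.
No further arc can fail to be good in either half, since each sheet in~$X$ already has such an outgoing arc and each other sheet has such an incoming arc.
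\end{proof}

Call this direction~1, and let $H$ be the set of vertices of~$Q_d$ with $a_1=0$.
Let $Z$ be the set of blocks in which some edge of direction~1 is not in~$M$.
It is nonempty, as $M$ is not perfect.
We note that
\begin{equation}
\label{eq:both}
\parbox{0.85\textwidth}{each block in~$Z$ has two edges of direction~1 outside~$M$ whose ends in~$H$ have opposite parity.}
\end{equation}
Indeed, take one such edge.
By maximality, one of its ends is matched in another direction to a vertex~$v$, and the edge of direction~1 at~$v$ is the second one.

Let $X_z$ be the imbalance of the slots in the intersection of block~$z$ with~$H$.
This is a signed count of the forest edges of direction~1 in the block.
So $|X_z|\le 2^{3h}$, and $X_z=0$ for $z\notin Z$.
By the definition of~$x$, every sheet has expected imbalance zero.
Therefore $S:=\sum_{z\in Z}X_z$ has mean zero.
We call $Z$ \emph{large} if $|Z|\ge 2^{40h}$, and \emph{small} otherwise.

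\begin{lemma}
\label{lem:outcome}
Some outcome has all of the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item In each sheet there are weights~$y$ on the compatible pairs of unreserved slots such that all loads are within $2^{-20h}$ of~1, all weights are at most $h^{O(1)}/n$, and any two adjacent ports have weight at least~$4/n$.
\item For each sheet and any positions $z,z'$ at distance at most~4, possibly equal, there are $\sqrt n$ disjoint \emph{routes}. A route is a path in the sheet from a neighbor of~$z$ to a neighbor of~$z'$ that has at most five vertices, all of them with a port.
\item Each good arc has at least $\rho 2^n/12$ plain witnesses.
\item If $Z$ is large, then it contains at least $\rho|Z|/2$ plain blocks, and $|S|\le 2^{-10h}|Z|$.
\item If $Z$ is small, then there is a block $z^*\in Z$ such that $X_{z^*}-S$ lies between the least and the greatest possible value of~$X_{z^*}$.
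\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:lll} with one variable per block.
For~(i) take the bad events of Lemma~\ref{lem:sample} in every sheet.

For~(ii), fix a shortest path from~$z$ to~$z'$ and translate it in each direction in which $z$ and~$z'$ agree.
These translates are disjoint, and they are routes independently with probability at least~$\rho^5$.
The bad event is that fewer than $\sqrt n$ of them are routes.

For (iii) and~(iv), split the witnesses of each good arc into groups of size between $2^{40h}$ and~$2^{41h}$, and do the same with~$Z$ if it is large.
A group~$I$ is bad if it has fewer than $\rho|I|/2$ plain blocks.
A group~$I$ of~$Z$ is also bad if $\sum_{z\in I}X_z$ differs from its mean by more than $2^{-10h}|I|$.

By Lemma~\ref{lem:sample} and~\eqref{eq:mcd}, all bad events have probability at most $p:=e^{-n^{1/3}}$.
Each depends on $n^{O(h)}$ blocks, and each block affects $n^{O(h)}$ of them.
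If $Z$ is large, let $\cE$ be the certain event.
If $Z$ is small, let $\cE$ be the event in~(v), which depends only on the blocks in~$Z$.
In both cases we can take $\Delta=n^{O(h)}$, and then $2p\Delta<2^{-128h}$.

It remains to show that $\PP(\cE)\ge 2^{-128h}$ if $Z$ is small.
In this case $S$ is an integer with mean zero and $|S|\le 2^{43h}$.
So $\PP(S\le -1)\le\EE\max(-S,0)=\EE\max(S,0)\le 2^{43h}\,\PP(S\ge 0)$, which gives $\PP(S\ge 0)\ge 2^{-44h}$.
Similarly $\PP(S\le 0)\ge 2^{-44h}$.
Hence with probability at least $2^{-88h}$, two independent outcomes have $S\ge 0$ and $S\le 0$, respectively.
Turn the first into the second by replacing the blocks of~$Z$ one at a time.
At some step the sum passes from a nonnegative to a nonpositive value, and the outcome just before this step lies in~$\cE$.
Each of the $|Z|$ intermediate outcomes has the original distribution, so $\PP(\cE)\ge 2^{-88h}/|Z|\ge 2^{-128h}$.
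\end{proof}

Fix such an outcome.
If $Z$ is small, we change the forest in the block~$z^*$ so that $S$ becomes zero.
This is possible by~(v).
Indeed, the forest consisting of~$M$ alone is a possible one, and deleting the other edges of any possible forest one at a time changes $X_{z^*}$ in steps of at most~1.
So every integer between the extreme values is attained by a linear forest that contains~$M$.
From now on, $z^*$ has no hubs, ports or labels.
This destroys at most one of the routes in~(ii).

\subsection{Connecting the hubs}
\label{sec:connect}

A \emph{link} joins two ports at adjacent vertices of a sheet, and so it connects two hubs.
Choose a maximal set of links such that they form a forest on the set of hubs, and any two links in the same slice have distance more than~100.
Call the components of this forest \emph{classes}.

The links within distance~110 of a position~$z$ form a forest on at most $2^h(n+1)^{112}<2^{2h}$ hubs.
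So there is a slice~$q(z)$ that has no link within distance~110 of~$z$.
By maximality, adjacent ports of a sheet $(a,q(z))$ within distance~7 of~$z$ belong to the same class.
By Lemma~\ref{lem:outcome}~(ii), all ports of this sheet within distance~2 of~$z$ therefore belong to one class, which we denote by~$\chi_z(a)$.

A class with a hub within distance~2 of~$z$ is a value of~$\chi_z$, because that hub has a port in the slice~$q(z)$.
Conversely, every value of~$\chi_z$ has a port, and hence a hub, at distance~1 from~$z$.
It is then a value of~$\chi_{z'}$ for every neighbor~$z'$ of~$z$.
As $Q_n$ is connected, each $\chi_z$ takes every class as a value.
In particular, there are at most $2^h$ classes.

We merge them by a second operation.
Let $uv$ be an edge in a plain block.
To build a \emph{bridge} through~$uv$, we first join a slot of~$u$ to a slot of~$v$, unless $uv\in M$.
Then we join each of the two slots of the path containing~$uv$ to an unused adjacent port in its own sheet.
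Throughout the proof, the blocks of different bridges will have distance more than~100.
If $Z$ is small, they will also lie outside~$Z$.
Only a bounded number of ports next to any vertex of a sheet are ever used by links and bridges, so Lemma~\ref{lem:outcome}~(ii) always provides the required ports.

As long as there is more than one class, choose a plain block~$z$ that satisfies these restrictions.
One exists by Lemma~\ref{lem:outcome}~(iii), as all arcs in the directions of~$Q_{2h}$ are good.
The function~$\chi_z$, with merged classes identified, is not constant.
So the cell $(q(z),z)$ has an edge whose ends have different values, and we choose such an edge in~$M$ if possible.
If this is not possible, then the ends of each $M$-edge of the cell have equal values.
In both cases the bridge through the chosen edge merges two classes.
After fewer than $2^h$ bridges, all hubs are connected.

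\subsection{Balancing the sheets}

The \emph{imbalance of a sheet} now means the imbalance of its slots that are neither reserved nor used.
The reserved slots of a hub have imbalance zero, so the imbalances of all sheets sum to zero.
Joining two slots within a sheet changes no imbalance.
A bridge through an edge $uv\notin M$ with $u$ even moves one unit of imbalance from the sheet of~$u$ to the sheet of~$v$.

We first make the total imbalance of the sheets in~$H$ zero.
Before any bridge was built, this total was~$S$.
If $Z$ is small, then $S=0$.
Moreover, no bridge has added an edge of direction~1, because bridges avoid~$Z$.
So there is nothing to do.

If $Z$ is large, then the total is at most $2^{-10h}|Z|+2^h$ in absolute value.
By~\eqref{eq:both}, a bridge in a plain block of~$Z$ can change it by one in whichever sense we need.
Each bridge excludes at most $(n+1)^{100}$ blocks, and
\[
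\big(2^{-10h}|Z|+2^{h+1}\big)(n+1)^{100}<\rho|Z|/2.
\]
So by Lemma~\ref{lem:outcome}~(iv) we can reduce the total to zero.

By Lemma~\ref{lem:outcome}~(i), each sheet originally had imbalance at most $2^{n+1-20h}$ in absolute value.
Changing~$z^*$ altered this by at most~4, and so far there are at most $2^{n-10h}+2^{h+1}$ bridges.
Hence the absolute values of the imbalances now sum to at most~$2^{n-9h}$.

As long as some sheet has positive imbalance, there is a sheet with negative imbalance that agrees with it in bit~1.
By Lemma~\ref{lem:halves}, a directed path of fewer than $2^{3h}$ good arcs leads from the first to the second.
For each arc of this path we build a bridge through the corresponding edge in a plain witness.
This moves one unit of imbalance from the first sheet to the second.
The total number of bridges stays below $2^{n-5h}$, and $2^{n-5h}(n+1)^{100}+2^{40h}<\rho 2^n/12$.
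So Lemma~\ref{lem:outcome}~(iii) always provides a witness that satisfies our restrictions.
In the end every sheet has imbalance zero.

Finally, if $Z$ is small, we join every slot in~$z^*$ to an unused adjacent port in its own sheet.

\subsection{Matching the remaining slots}

\begin{lemma}
\label{lem:match}
In each sheet, the slots that are neither reserved nor used have a perfect matching of compatible pairs.
\end{lemma}

\begin{proof}
The graph of compatible pairs is bipartite, so it suffices to find nonnegative weights with all loads equal to~1.
We start from the weights~$y$ of Lemma~\ref{lem:outcome}~(i).
Call a slot of that system \emph{lost} if it has since been used or if it lay in~$z^*$.
Any ball of radius~40 in the sheet contains at most 12 lost slots: two from a link, six from a bridge, and four from~$z^*$ and the ports joined to it.

Delete the lost slots, and let $y'$ be the remaining system.
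Its loads differ from those of~$y$ by $h^{O(1)}/n$, so it is $n^{-9/10}$-spread.
Apply Lemma~\ref{lem:correct}~(ii) with $t=30$ and $f(u):=1-y(u)/y'(u)$.
The weights change by factors $1+o(1)$, and the load of~$u$ becomes $y(u)+y'(u)(P^{30}f)(u)$.
The sum of~$|f|$ over any ball of radius~30 is bounded by a constant, as only 12 lost slots contribute to it.
So by Lemma~\ref{lem:correct}~(i), all loads are now within $\eta:=n^{-12}$ of~1.

Divide all weights by $1+\eta$, so that all loads lie in $[1-2\eta,1]$.
For each slot that is not a port, raise its load to exactly~1 by adding weight towards one adjacent remaining port.
Now only ports have loads different from~1, and they differ by at most~$5n\eta$.
Any two adjacent remaining ports still have weight at least~$1/n$.

Assign to each position with a remaining port~$u$ a supply equal to $1$ minus the load of~$u$ if its vertex is even, and the negative of this if its vertex is odd.
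All other positions get supply zero.
The supplies sum to zero because the sheet has imbalance zero.
By~\eqref{eq:iso} and the max-flow min-cut theorem, $Q_n$ has a flow with these supplies that sends at most $5n\eta$ along each edge.

We transfer this flow to the ports.
Let $\pi(z):=z$ if $z$ has a remaining port, and otherwise let $\pi(z)$ be a neighbor of~$z$ that has one.
For each edge $zz'$ of~$Q_n$, send its flow from $\pi(z)$ to~$\pi(z')$ along a route without lost slots.
Such a route exists by Lemma~\ref{lem:outcome}~(ii).
The new flow has the same supplies.
A route for $zz'$ stays within distance~6 of~$z$, so each pair of adjacent ports carries at most $5n\eta\cdot n(n+1)^6<1/n$ units.
Add to the weight of each such pair the net flow from its even end to its odd end.
The weights stay nonnegative, and all loads become~1.
\end{proof}

\subsection{Closing the cycle}

In every sheet, join the slots according to Lemma~\ref{lem:match}.
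Let $G$ be the multigraph formed by the forest and by all edges added since.
It contains~$M$.
The hub vertices have degree~1 in~$G$, and all other vertices have degree~2.

We claim that $G$ has no cycle, and in particular no double edge.
An edge that uses a port lies in a component with a hub vertex, and such a component is a path.
All paths involved in links and bridges, and all paths in~$z^*$, are in such components.
A cycle would therefore consist of labeled paths, joined by compatible pairs without ports.
But then a path of least label on the cycle would be joined, at its low slot, to a path of smaller label.
This proves the claim.

So $G$ is a linear forest whose paths pair up the hub vertices.
By Section~\ref{sec:connect}, these pairs connect all hubs.
Lemma~\ref{lem:subcubes} provides perfect matchings of the hubs that join the paths of~$G$ into a single cycle.
This is a Hamilton cycle of~$Q_d$ that contains~$M$, which completes the proof of Theorem~\ref{thm:main}.
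\qed

\section{Open questions}
\label{sec:open}

Our proof needs the probability in Theorem~\ref{thm:forests} to be at least a small negative power of the number of unused directions, and this is the main limit on~$c$.
What is the best possible probability in that theorem?
In particular, can $h^{-7}$ be replaced by~$\Omega(1/h)$?

A natural next step towards Conjecture~\ref{conj:RS} would be to prove Theorem~\ref{thm:main} for every $c<1$ and large~$d$, and after that for matchings that use at most half of the directions.

Finally, the proof of Theorem~\ref{thm:forests} uses a separating hyperplane, and the proof of Theorem~\ref{thm:main} uses the local lemma.
Can the Hamilton cycle be computed in time polynomial in the number of vertices of~$Q_d$?

\end{document}
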